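\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ade}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\order}{\mathcal{O}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\mat}{\mathrm{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
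\DeclareMathOperator{\GV}{GV}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Reg}{Reg}

\title{Unit group codes of every degree over every finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maire and Page obtained asymptotically good sum-rank codes over
$\mat_d(\F_p)$ from the norm one units of division algebras of degree~$d$
over number fields, with a prime $p=d^{600+o(1)}$. They expected that $p$ has
to grow like a power of~$d$. We show that such codes exist for every $d\ge2$
and over every finite field, with rate and relative distance bounded below by
absolute constants. They approach half the Gilbert--Varshamov rate, and the
full rate once a vanishing proportion of the codewords is deleted. The proof
compares the conjugacy classes of two division algebras.
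\end{abstract}

\maketitle

\section{Introduction}

The codes of Lenstra~\cite{Lenstra} and Guruswami~\cite{Guruswami} consist of
the reductions, modulo several primes, of the integers of a number field that
lie in a bounded region. Maire and Oggier~\cite{MO} replaced the ring of
integers by other arithmetic groups. Maire and Page~\cite{MP} then treated the
group~$\Gamma$ of units of reduced norm~$1$ of a maximal order in a division
algebra of degree~$d$. Their code is
\[
  \Co=\Theta(\Gamma\cap c\B),
\]
where $\Theta$ is the reduction map and $c\B$ is a translate of a ball in the
ambient Lie group. Their main theorem gives, for each $d\ge2$, a family of
such codes over~$\mat_d(\F_p)$ that is asymptotically good for the sum-rank
distance, with $\log p=600\log d+O(\log\log d)$. They asked for families with a
smaller alphabet, and suggested that the order of magnitude
$\log p\asymp\log d$ is the right one. We know of no later improvement.

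\smallskip

We remove the restriction on the alphabet altogether. For $0<\delta<1$, the
Gilbert--Varshamov rate of sum-rank codes with letters in~$\SL_d(\F_q)$ is
\[
  \GV(\delta)=\frac1{d^2}\,\sup_{\lambda\ge0}
  \Bigl(\lambda(1-\delta)d-\log_q\E\,q^{\lambda\dim\ker(g-1)}\Bigr),
\]
where $g$ is uniform in~$\SL_d(\F_q)$. It is at least $(1-\delta)^2-5/d^2$.
Our balls are those of the operator norm.

\begin{thmA}
Let $d\ge2$, let $q$ be any prime power, and let $0<\delta<1$.
\begin{enumerate}
\item[(i)] If $0<R<\frac12\GV(\delta)$, there is a family of codes
$\Theta(\Gamma\cap c\B)$ over~$\mat_d(\F_q)$, each coming from the norm one
units of a maximal order in a division algebra of degree~$d$, with length
tending to infinity, rate at least~$R$ and relative sum-rank distance at
least~$\delta$.
\item[(ii)] If $0<R<\GV(\delta)$, the same holds after deleting an
exponentially small proportion of the codewords.
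\end{enumerate}
The radii of the balls and the root discriminants of the algebras are bounded
along these families. In~{\rm(i)} one can take $\delta=1/4$ and $R=1/17$ for
all $d$ and~$q$.
\end{thmA}

In particular the alphabet $\mat_d(\F_2)$ is possible in every degree. The two
thresholds in Theorem~A are those of a code whose words are drawn
independently at random, without and with expurgation (see~\cite{BF} for the
binary case).

\smallskip

In~\cite{MP}, the element $c$ maximises $|\Gamma\cap c\B|$, a choice made to
bound the number of codewords from below. In Theorem~A we draw $c$ uniformly
from~$\B^{-1}$ instead. We do not know whether the maximising translate works
for the smallest fields. Our second result shows that, even with the maximising
translate, $p$ need not grow with~$d$.

\begin{thmB}
There are absolute constants $p_0$ and $C$ such that, for every $d\ge2$, there
are families of codes $\Theta(\Gamma\cap c\B)$ over~$\mat_d(\F_p)$ as above,
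with $|\Gamma\cap c\B|$ maximal, in the following cases.
\begin{enumerate}
\item[(i)] For every prime $p\ge p_0$ with $p\equiv1\bmod4$: relative distance
at least~$1/2$ and rate at least $1/(2d\log_2p)$. This also holds for the balls
used in~\cite{MP}.
\item[(ii)] For every prime $p$ and every $0<\delta<1$ such that
\[
  R=\Bigl(1-\frac1d\Bigr)(1-\delta)-\frac{\frac12\log d+C}{\log p}>0:
\]
relative distance at least~$\delta$ and rate at least~$R$.
\end{enumerate}
\end{thmB}

Part~(i) uses the units of a maximal subfield, in the spirit of the commutative
unit codes of~\cite{MO}. Part~(ii) is the argument of~\cite{MP} with a better
ball and a sharper volume estimate; it replaces $600\log d+O(\log\log d)$ by
$\frac12\log d+O(1)$.

\smallskip

Good sum-rank codes with no arithmetic structure exist over every finite field
by the Gilbert--Varshamov argument~\cite{BGR}, and linear ones have been built
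from function fields~\cite{BC,BBGM}. The issue here is what unit groups can
achieve. The distance bound of~\cite{MP} comes from the norm of a difference of
two units, and it is empty when $p$ is small. We instead count pairs of close
codewords on average. This requires lattice point estimates in a ball whose
volume is barely larger than the covolume of~$\Gamma$, where the spectral gap
is too weak. We therefore transfer the count, one conjugacy class at a time, to
a division algebra of much smaller discriminant, for which the same ball is
large. Elements that generate an intermediate subfield transfer with a loss.
The shape of the operator norm ball lets us restrict to those of bounded
height, and these are negligible.

The transfer is a one-sided form of the comparison of trace formulas behind the
Jacquet--Langlands correspondence~\cite[\S16]{JL}. Counting lattice points with
a spectral gap is a standard method~\cite{DRS,GN}. For other estimates of the
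geometric side of the trace formula in families of quaternion algebras,
see~\cite{Fraczyk,FHMM}.

\medskip

Section~\ref{sec:constr} defines the codes, and Section~\ref{sec:arith}
collects the arithmetic results that we use. Section~\ref{sec:vol} contains the
archimedean estimates. We prove Theorem~A in Section~\ref{sec:main} and
Theorem~B in Section~\ref{sec:max}.

\section{The codes}\label{sec:constr}

Let $F$ be a number field of degree~$n$, with ring of integers~$\Z_F$, absolute
discriminant~$\Delta_F$ and root discriminant $\rd_F=\Delta_F^{1/n}$. Let $A$ be
a central division algebra of degree $d\ge2$ over~$F$, split at the infinite
places, and let $\order$ be a maximal order. An \emph{embedding} of~$A$ is a
choice of isomorphisms $A\otimes_FF_\sigma\cong\mat_d(F_\sigma)$ at the infinite
places~$\sigma$. It makes $\Gamma=\{x\in\order:\nrd x=1\}$ a cocompact lattice in
$G=\prod_\sigma\SL_d(F_\sigma)$. We write $\|\cdot\|$ for the operator norm and
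put
\[
  \B(T)=\{h\in G:\|h_\sigma\|\le T\text{ for all }\sigma\}.
\]
The balls of~\cite{MP} are the sets $\B(T)\cap\B(T)^{-1}$.

Let $S$ be a set of $s$ primes of~$F$, unramified in~$A$ and with residue
field~$\F_q$ of characteristic~$p$. Reduction gives a homomorphism
\[
  \Theta\colon\Gamma\to Q=\SL_d(\F_q)^s,
\]
which is onto by strong approximation~\cite[Theorem~7.12]{PR}. The sum-rank
distance~\cite{Martinez} is $d_R(x,y)=\sum_{\p\in S}\rk(x_\p-y_\p)$. A code
$\Co\subset Q$ has length $N=ds$ and rate $\log_q|\Co|/(d^2s)$. Its relative
distance is the minimum of $d_R(x,y)/N$ over distinct $x,y\in\Co$. These are the
normalisations of~\cite{MP}, where our $q$ is called~$q_0$.

The distance $d_R$ is bi-invariant on~$Q$, so the set
$Y_\delta=\{y\in Q:d_R(y,1)<\delta N\}$ is stable under conjugation.

\begin{lem}\label{lem:GV}
We have $|Y_\delta|/|Q|\le q^{-d^2s\GV(\delta)}$ and
\[
  1\ge\GV(\delta)\ge
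  \max\Bigl(\frac{(1-\delta)d-1}{d^2},\ (1-\delta)^2-\frac5{d^2}\Bigr).
\]
In particular $\GV(1/4)\ge1/8$.
\end{lem}

\begin{proof}
Put $J(g)=\dim\ker(g-1)$. The first claim is Markov's inequality for
$\prod_\p q^{\lambda J(y_\p)}$. It gives $\GV(\delta)\le1$ because
$1\in Y_\delta$.

For $j<d$, the group $\SL_d(\F_q)$ is transitive on linearly independent
$j$-tuples, so an element fixes one such tuple on average. With $j=1$ we get
$\E q^J=2\le q$, and $\lambda=1$ gives the first lower bound. We also get
$\PP(J\ge j)\le1/|\GL_j(\F_q)|\le4q^{-j^2}$ for $j<d$, while
$\PP(J=d)\le4q^{1-d^2}$. Hence
\[
  \E q^{\lambda J}\le4q^{1+\lambda^2/4}\sum_{j\in\Z}2^{-(j-\lambda/2)^2}
  \le q^{5+\lambda^2/4},
\]
and $\lambda=2(1-\delta)d$ gives the second lower bound. For $\delta=1/4$, use
the first when $d\le3$ and the second when $d\ge4$.
\end{proof}

\begin{lem}\label{lem:centre}
The group $\Gamma\cap F$ has at most $d$ elements. If $x,y\in\Gamma$ and
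$x^{-1}y\in F$, then $d_R(\Theta(x),\Theta(y))$ is $0$ or~$N$.
\end{lem}

\begin{proof}
An element of $\Gamma\cap F$ is a $d$-th root of unity. If its order is a power
of~$p$, it is congruent to~$1$ at every prime of~$S$. Otherwise it is congruent
to~$1$ at none of them.
\end{proof}

\section{Arithmetic preliminaries}\label{sec:arith}

We refer to~\cite{Reiner} for maximal orders and for the classification of
central simple algebras by their local invariants.

\subsection{Towers}
The following is a standard application of the Golod--Shafarevich theorem. We
include the proof because we need a constant that does not depend on the primes.

\begin{lem}\label{lem:tower}
There is an absolute constant $C_0$ such that, for any two distinct primes $p$
and~$\ell$, there are totally real fields~$K$ of arbitrarily large degree, with
$\rd_K\le C_0$, in which $p$ and $\ell$ split completely.
\end{lem}

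\begin{proof}
Among the first $48$ primes $r\equiv1\bmod4$, at least $46$ differ from $p$
and~$\ell$. Twelve of these have the same pair of Kronecker symbols
$\bigl((\frac rp),(\frac r\ell)\bigr)$. Let $K_0$ be the quadratic field whose
discriminant is their product. Then $p$ and $\ell$ split in~$K_0$; let $W$ be
the set of the four primes above them. By genus theory, the $W$-class group
of~$K_0$ has $2$-rank at least $11-2=9$. The group of $W$-units has $2$-rank
$\rho=6$. The maximal unramified $2$-extension of~$K_0$ in which $W$ and the
infinite places split is infinite as soon as the first rank is at least
$2+2\sqrt{\rho+1}$ (see~\cite[\S5]{MO} or~\cite{TV}), which is the case. Its
finite subextensions have the same root discriminant as~$K_0$.
\end{proof}

\subsection{Covolumes}
Put $\omega_k(x)=\prod_{i=1}^{k-1}(x^i-1)$. In all our algebras~$A$, the
completion at each ramified prime is a division algebra. Let $\mu$ be the Haar
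measure on~$G$ normalised as in~\cite[\S4.2]{MP}. Prasad's
formula~\cite{Prasad}, in the form given in~\cite[\S5.2]{MP}, reads
\begin{equation}\label{eq:covol}
  \mu(\Gamma\backslash G)=d^{n/2}\Delta_F^{(d^2-1)/2}
  \prod_{j=2}^d\zeta_F(j)\prod_{v\text{ ramified}}\omega_d(\N v).
\end{equation}
It does not depend on the maximal order or on the embedding.

Let $D$ be a central division algebra of degree $k\ge1$ over a number field~$L$.
For a place $w$ of~$L$, let $dx$ be the measure on~$D_w$ that is self-dual for
the standard additive character composed with the reduced trace. Give
$D_w^\times$ the measure $|\nrd x|_w^{-k}dx$, multiplied by $(1-1/\N w)^{-1}$
if $w$ is finite. The product of these is the Tamagawa measure on the idele
group~$D_\Ade^\times$. Embed $\R_{>0}$ diagonally at infinity, with measure
$dt/t$, and put
\[
  [D]=D^\times\R_{>0}\backslash D_\Ade^\times.
\]
By Weil's computation of the Tamagawa number~\cite[\S3.1]{Weil},
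\begin{equation}\label{eq:weil}
  \text{$[D]$ is compact, and its volume depends only on $L$ and $k$.}
\end{equation}
If $w$ is finite and $D_w$ is a division algebra with maximal
order~$\order_{D_w}$, then
\begin{equation}\label{eq:local}
  \vol\GL_k(\Z_{L,w})=\omega_k(\N w)\,\vol\order_{D_w}^\times.
\end{equation}
Indeed, up to a common factor, the volumes of these two groups are
$\prod_{i=1}^k(1-\N w^{-i})$ and $\N w^{-k(k-1)/2}(1-\N w^{-k})$.

\subsection{The spectral gap}

\begin{propo}\label{prop:gap}
There is a function $\theta(T)$, depending only on~$d$ and tending to~$0$ as
$T\to\infty$, with the following property. Suppose that $F$ is totally complex
of degree~$2m$, and let $\Gamma'=\ker\Theta$. Then the operator
\[
  \Psi\longmapsto\frac1{\mu(\B(T))}\int_{\B(T)}\Psi(\,\cdot\,h)\,dh
\]
has norm at most $\theta(T)^m$ on the orthogonal complement of the constants in
$L^2(\Gamma'\backslash G)$.
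\end{propo}

\begin{proof}
This space is a Hilbert sum of irreducible representations
$\bigotimes_\sigma\pi_\sigma$. No $\pi_\sigma$ is trivial, since
$\Gamma'\SL_d(F_\sigma)$ is dense in~$G$ by strong approximation. The operator
is a tensor product over~$\sigma$. Since the ball is bi-invariant under~$\SU_d$,
the factor at~$\sigma$ vanishes unless $\pi_\sigma$ is spherical. In that case
its norm is the modulus of the average over the ball of the spherical function
of~$\pi_\sigma$. It is therefore enough to bound these spherical functions by
one bounded function on~$\SL_d(\C)$ that tends to~$0$ at infinity.

For $d\ge3$, such a bound holds for all nontrivial irreducible unitary
spherical representations \cite[Theorem~1.1]{Oh}. Let $d=2$. As $\Gamma'$ is a
congruence subgroup, $\pi_\sigma$ is the restriction of a local component of an
infinite-dimensional automorphic representation of~$A_\Ade^\times$ \cite{LL},
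hence of a cuspidal representation of $\GL_2$ over~$F$ \cite{JL}.
By~\cite[Theorem~1]{BB}, it is tempered or in the complementary series with
exponent at most~$7/64$, on the scale where the trivial representation has
exponent~$1/2$. The spherical function of exponent $7/64$ is then a suitable
bound.
\end{proof}

\section{Volumes and orbital integrals}\label{sec:vol}

In this section, implied constants depend only on~$d$. Let
$\B_1(T)=\{x\in\SL_d(\C):\|x\|\le T\}$, and let $b(T)$ be its volume. We write
$\alpha_1(x)\ge\dots\ge\alpha_d(x)$ for the singular values of~$x$.

\subsection{The operator norm ball}

\begin{lem}\label{lem:ball}
The ratio $b(T)/T^{2d(d-1)}$ has a finite positive limit as $T\to\infty$. For
$T\ge3$,
\[
  \int_{\B_1(T)}\bigl(T/\alpha_{d-1}(x)\bigr)^2dx\ll b(T).
\]
\end{lem}

\begin{proof}
Put $w_i=\alpha_i^2/T^2$. By the integration formula for the Cartan
decomposition \cite[\S4.2]{MP}, $b(T)$ is a constant multiple of
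\[
  T^{2d(d-1)}\int\prod_{i<j\le d}(w_i-w_j)^2\prod_{i<d}\frac{dw_i}{w_i},
\]
where $1\ge w_1\ge\dots\ge w_d$ and $w_d=T^{-2d}/(w_1\cdots w_{d-1})$. The
integrand is at most $\prod_{i<d}w_i^{2(d-i)-1}\le w_{d-1}$. The first claim
follows by dominated convergence. The second follows because the integrand
stays bounded after division by~$w_{d-1}$.
\end{proof}

So most elements of the ball have all their singular values but one close
to~$T$. We will combine this with the following observation.

\begin{lem}\label{lem:eigen}
Let $x,y\in\B_1(T)$. If $x^{-1}y$ has an eigenspace of dimension at least~$2$,
with eigenvalue~$\lambda$, then $|\lambda|\le T/\alpha_{d-1}(x)$.
\end{lem}

\begin{proof}
We have $\|xv\|\ge\alpha_{d-1}(x)\|v\|$ for all $v$ in some hyperplane. This
hyperplane contains a nonzero vector~$v$ of the eigenspace, and
$yv=\lambda xv$.
\end{proof}

\subsection{Orbital integrals}
Let $\gamma\in\SL_d(\C)$ be diagonalisable, with centraliser $Z_\gamma$ in
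$\GL_d(\C)$. For $\phi\ge0$ put
$O_\gamma(\phi)=\int_{Z_\gamma\backslash\GL_d(\C)}\phi(h^{-1}\gamma h)\,dh$.
Let $\varphi_1(h)$ be the volume of $\B_1(T)\cap\B_1(T)h^{-1}$.

\begin{propo}\label{prop:orbital}
If $T\ge3$ and $\gamma$ has spectral radius~$r$, then
\[
  O_\gamma(\varphi_1)\ll b(T)(\log T)^{d-1}\,O_\gamma(\one_{\B_1(r+1)}).
\]
\end{propo}

\begin{proof}
We may assume that $\gamma$ is diagonal, with equal eigenvalues grouped in
blocks. Let $\fn$ be the space of strictly block upper triangular matrices. We
have $\GL_d(\C)=Z_\gamma(1+\fn)\mathrm U_d$, and $h\mapsto h^{-1}\gamma h$ is a
bijection from $1+\fn$ to $\gamma+\fn$ with constant Jacobian. Hence there is
$c_\gamma>0$ such that
\[
  O_\gamma(\phi)=c_\gamma\int_\fn\phi(\gamma+u)\,du
\]
for all $\phi\ge0$ invariant under conjugation by~$\mathrm U_d$. For
$\phi=\one_{\B_1(r+1)}$ the integral is $\gg1$, since $\|u\|\le1$ implies
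$\|\gamma+u\|\le r+1$. For $\phi=\varphi_1$ it equals
\[
  \int_{\B_1(T)}\vol\{u\in\fn:\|x(\gamma+u)\|\le T\}\,dx
  \le\int_{\B_1(T)}\vol\{u\in\fn:\|xu\|\le2T\}\,dx,
\]
because the first set of matrices~$u$ lies in a translate of the second.

Write $x=kz$, where $k\in\SU_d$ and $z$ is upper triangular with positive
diagonal entries $\rho_1,\dots,\rho_d$. Up to a constant, the Haar measure is
\[
  dk\ \prod_{i<d}\rho_i^{2(d-i)}\frac{d\rho_i}{\rho_i}\ \prod_{i<j}dz_{ij}.
\]
On $\B_1(T)$ we have $|z_{ij}|\le T$ and $T^{1-d}\le\rho_i\le T$. The $j$-th
column $u_j$ of~$u$ ranges over the span of the first $a_j$ basis vectors, for
some $a_j<j$. The condition $\|xu_j\|\le2T$ confines it to a set of volume
\[
  \ll\prod_{i\le a_j}(T/\rho_i)^2\le\prod_{i<j}(T/\rho_i)^2.
\]
Therefore
$\vol\{u:\|xu\|\le2T\}\ll T^{d(d-1)}\prod_{i<d}\rho_i^{-2(d-i)}$. The powers of
the~$\rho_i$ cancel those in the Haar measure. Integration over the~$z_{ij}$
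contributes $O(T^{d(d-1)})$, and integration over the~$\rho_i$ contributes
$O((\log T)^{d-1})$. We conclude by Lemma~\ref{lem:ball}.
\end{proof}

\section{Codes over an arbitrary finite field}\label{sec:main}

Fix $d\ge2$, a power $q$ of a prime~$p$, and $0<\eps\le1/2$. Put
$\eta=\eps/(1+\log d)$. In this section, $C$ denotes a positive constant that
may change from line to line and \emph{depends only on $d$, $q$ and~$\eps$}.

Let $E=\Q(\sqrt{-23})$ if $q\le3$ and $E=\Q(\zeta_{q-1})$ otherwise. This field
is totally complex, and $p$ is unramified in it with residue fields~$\F_q$. Let
$\ell\ge5$ be a prime different from~$p$ that splits completely in~$E$. It will
be chosen large in terms of $d$, $q$ and~$\eps$. Take $K$ as in
Lemma~\ref{lem:tower} and put $F=KE$, of degree
\[
  n=2m\ge\max(2/\eta,\log\ell).
\]
Then $\rd_F\le C$, the prime $\ell$ splits completely in~$F$, and
$G=\SL_d(\C)^m$. Let $S$ be the set of all primes above~$p$. They have residue
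field~$\F_q$, and $q^s=p^n$.

Let $A_0$ be the division algebra over~$F$ with invariants $1/d$ and $-1/d$ at
two primes above~$\ell$, and $0$ elsewhere. Let $\Sigma$ be a set of
$2\lfloor\eta m\rfloor$ other primes above~$\ell$, so that
$\eta m\le|\Sigma|\le\eta n$. Let $A$ be the division algebra with invariant
$1/d$ at half the primes of~$\Sigma$, invariant $-1/d$ at the other half, and
the same invariants as~$A_0$ outside~$\Sigma$. Both algebras have degree~$d$.
The codes will come from~$A$, whose root discriminant is bounded independently
of~$n$. By~\eqref{eq:covol}, the covolumes $V_0$ and $V$ attached to $A_0$
and~$A$ satisfy
\begin{equation}\label{eq:V}
  1\le V_0\le C^m,\qquad V=\Lambda V_0,\qquad
  \Lambda=\omega_d(\ell)^{|\Sigma|},\qquad
  \ell^{\eta m/2}\le\Lambda\le\ell^{d^2m}.
\end{equation}

Fix a maximal order $\order\subset A$, with profinite
completion~$\widehat\order$, an embedding and a reduction map. For
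$g=(g_\infty,g_f)\in A_\Ade^\times$, consider the maximal order
$A\cap g_f\widehat\order g_f^{-1}$, the embedding
$x\mapsto g_\infty^{-1}xg_\infty$, and the reduction
$\Theta_g(x)=g_f^{-1}xg_f\bmod S$. We obtain a lattice $\Gamma_g\subset G$ and a
homomorphism $\Theta_g\colon\Gamma_g\to Q$ that depend only on the class of $g$
in~$[A]$. We write $\E_g$ for the average over~$[A]$. We define
$\Gamma_{0,g}$ and $\Theta_{0,g}$ for $g\in[A_0]$ in the same way. In doing so,
we identify $A_{0,v}$ with $A_v$ at all places $v\notin\Sigma$, compatibly with
the fixed maximal orders, embeddings and reduction maps.

\subsection{Counting lattice points}

\begin{lem}\label{lem:packing}
Let $g\in[A_0]$, $a,a'\in G$ and $H\ge1$. The number of
$h\in a\Gamma_{0,g}a'$ with $\prod_\sigma(1+\|h_\sigma\|)\le H^m$ is at most
$(CH^{2d^2+1})^m$.
\end{lem}

\begin{proof}
If $h\ne h'$ lie in $a\Gamma_{0,g}a'$, then
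$\prod_\sigma|\det(h_\sigma-h'_\sigma)|^2$ is a positive integer, because $A_0$
is a division algebra. So $\max_\sigma\|h_\sigma-h'_\sigma\|\ge1$. For this norm
on $\mat_d(\C)^m$, the open balls of radius~$1/2$ around the points to be counted
are thus disjoint. They lie in the set where
$\prod_\sigma(1+\|z_\sigma\|)\le(2H)^m$, whose Lebesgue measure is at most
\[
  \Bigl((2H)^{2d^2+1}\int_{\mat_d(\C)}(1+\|z\|)^{-2d^2-1}dz\Bigr)^m.
\]
The integral converges, and the lemma follows.
\end{proof}

\begin{propo}\label{prop:count}
There is $T_0\ge3$, depending only on $d$, $q$ and~$\eps$, such that for all
$T\ge T_0$, $g\in[A_0]$, $a\in G$ and $y\in Q$,
\[
  \#\{\gamma\in\Gamma_{0,g}:\Theta_{0,g}(\gamma)=y,\ a\gamma\in\B(T)\}
  \le e^{\eta n}\frac{\mu(\B(T))}{V_0|Q|}.
\]
\end{propo}

\begin{proof}
The group $\Gamma'=\ker\Theta_{0,g}$ has covolume $V'=V_0|Q|\le C^m$, and we must
bound $|a\Gamma'a'\cap\B(T)|$ for some $a'\in G$. Fix $\tau>1$ with
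$\tau^{4d(d-1)}<e^\eta$. Let $U=\B(\tau)\cap\B(\tau)^{-1}$,
$\psi=\one_U/\mu(U)$ and $\B^+=\B(\tau^2T)$. The functions
\[
  \Psi_1(x)=\sum_{\gamma\in\Gamma'}\psi(a\gamma x),\qquad
  \Psi_2(x)=\sum_{\gamma\in\Gamma'}\psi(a'^{-1}\gamma x)
\]
on $\Gamma'\backslash G$ have integral~$1$. They are bounded by~$C^m$ by
Lemma~\ref{lem:packing}, so $\|\Psi_1\|_2\|\Psi_2\|_2\le C^m$. Unfolding gives
\[
  \int_{\B^+}\int_{\Gamma'\backslash G}\Psi_1(x)\Psi_2(xh)\,dx\,dh
  =\sum_{\gamma\in\Gamma'}\int_U\psi(u)\int_{\B^+}
  \psi\bigl((a\gamma a')^{-1}uh\bigr)\,dh\,du.
\]
Every $\gamma$ with $a\gamma a'\in\B(T)$ contributes~$1$ to the right-hand side,
since $U^{-1}\B(T)U\subset\B^+$. By Proposition~\ref{prop:gap}, the left-hand
side is at most
\[
  \mu(\B^+)\Bigl(\frac1{V'}+C^m\theta(\tau^2T)^m\Bigr)
  \le\frac{\mu(\B^+)}{V'}\bigl(1+C\theta(\tau^2T)\bigr)^m.
\]
For large~$T$ we have $1+C\theta(\tau^2T)\le e^\eta$, and
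$b(\tau^2T)\le e^\eta b(T)$ by Lemma~\ref{lem:ball}.
\end{proof}

\subsection{Comparison of the two algebras}
Let $Y\subset Q$ be stable under conjugation. Let $P$ be the minimal polynomial
over~$F$ of an element $\gamma\in A\setminus F$ that is integral and has reduced
norm~$1$. Its degree is $d/k$ for some divisor $k\le d/2$ of~$d$, which we call
the \emph{multiplicity} of~$P$. Each $\gamma_\sigma$ is diagonalisable, and all
its eigenspaces have dimension~$k$. For a measurable function $\phi\ge0$ on~$G$,
put
\[
  I(P,\phi)=\E_g\sum_{\substack{h\in\Gamma_g,\ P(h)=0\\ \Theta_g(h)\in Y}}\phi(h).
\]
Define $I_0(P,\phi)$ in the same way with~$A_0$, and let $O_P(\phi)$ be the
orbital integral of~$\phi$ over the conjugacy class of
$(\gamma_\sigma)_\sigma$ in~$G$.

\begin{propo}\label{prop:compare}
The quantity $I_0(P,\phi)$ is the product of $O_P(\phi)$ and a factor
independent of~$\phi$. Moreover,
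\[
  I(P,\phi)\le d^{\eta n}I_0(P,\phi)\times
  \begin{cases}
    \Lambda^{-1}&\text{if }k=1,\\
    \Lambda^{-1/2}&\text{if }k\ge2.
  \end{cases}
\]
\end{propo}

\begin{proof}
Let $L=F(\gamma)$. If $v$ ramifies in~$A$, then $L\otimes_FF_v$ lies in the
division algebra~$A_v$, so it is a field~$L_w$. Hence the nonzero invariants of
$A_0\otimes_FL$ are $\pm1/k$, and this algebra has index $k=d/[L:F]$. It follows
that $L$ embeds in~$A_0$. Let $\gamma_0\in A_0$ be a root of~$P$. The
centralisers $D$ of $\gamma$ in~$A$ and $D_0$ of $\gamma_0$ in~$A_0$ are central
division algebras of degree~$k$ over~$L$.

By the Skolem--Noether theorem, the roots of~$P$ in~$A$ form a single
$A^\times$-conjugacy class. Put $\Phi(h)=\phi(h_\infty)$ if
$h_f\in\widehat\order$ and $h_f\bmod S\in Y$, and $\Phi(h)=0$ otherwise.
Unfolding gives
\[
  I(P,\phi)=\frac{\vol[D]}{\vol[A]}
  \int_{D_\Ade^\times\backslash A_\Ade^\times}\Phi(g^{-1}\gamma g)\,dg,
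\]
and similarly for~$I_0$. The integral factors into $O_P(\phi)$, an integral over
the places of~$S$, and local integrals at the other finite places. This proves
the first claim.

By~\eqref{eq:weil}, the factors in front of the integrals for $I$ and~$I_0$ are
equal. At a place $v\notin\Sigma$, the elements $\gamma$ and $\gamma_0$ of~$A_v$
are semisimple with the same reduced characteristic polynomial~$P^k$, so they
are conjugate. The conjugation is an isomorphism of $L\otimes_FF_v$-algebras
between their centralisers, so it preserves the measures. Hence the factors
outside~$\Sigma$ are the same for $I$ and~$I_0$.

Let $v\in\Sigma$. Since $F_v^\times\order_v^\times$ has index~$d$
in~$A_v^\times$, the local factor of~$I$ is
\[
  \vol(D_w^\times\backslash A_v^\times)
  \le d\,\frac{\vol\order_v^\times}{\vol\order_{D_w}^\times}.
\]
On the other side, $A_{0,v}=\mat_d(F_v)$, and $\gamma_0$ makes $F_v^d$ a vector
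space of dimension~$k$ over~$L_w$. After conjugating~$\gamma_0$, we may assume
that $\Z_{F,v}^d$ is a $\Z_{L,w}$-lattice. Keeping only the contribution of
$g\in\GL_d(\Z_{F,v})$, we see that the local factor of~$I_0$ is at least
\[
  \frac{\vol\GL_d(\Z_{F,v})}{\vol\GL_k(\Z_{L,w})}.
\]
By~\eqref{eq:local}, the ratio of the two local factors is at most
$d\,\omega_k(\N w)/\omega_d(\ell)$. We have $\omega_1=1$. For $2\le k\le d/2$,
the bound $\N w\le\ell^{d/k}$ gives
\[
  \omega_k(\N w)^2\le\ell^{d(k-1)}\le\ell^{d(d-2)/2}
  \le\tfrac14\ell^{d(d-1)/2}\le\omega_d(\ell).
\]
It remains to multiply over $v\in\Sigma$.
\end{proof}

\subsection{Pairs of close codewords}
Let $1\le M\le q^{d^2s}$. Define $T$ by
\[
  \mu(\B(T))=MV,
\]
and write $\B=\B(T)$. By~\eqref{eq:V} we have
$\ell^{\eta/2}\le b(T)\le C\ell^{d^2}$. So, if $\ell$ is large enough,
\begin{equation}\label{eq:T}
  T\ge T_0\qquad\text{and}\qquad\log T\le C\log\ell.
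\end{equation}
Draw $g$ uniformly in~$[A]$, then $c$ uniformly in $\Gamma_g\backslash G$, and
write $\PP$ and~$\E$ for the resulting probability and expectation. The set
$X=\Gamma_g\cap c\B$ is defined up to left translation by~$\Gamma_g$, which
affects none of the quantities below. By unfolding, $\E|X|=M$.

\begin{propo}\label{prop:pairs}
Suppose that $\ell$ is large enough in terms of $d$, $q$ and~$\eps$. There is a
measurable set $\B'\subset\B$ such that $X'=\Gamma_g\cap c\B'$ has the following
properties.
\begin{enumerate}
\item[(a)] $\E|X\setminus X'|\le e^{-n}$.
\item[(b)] Let $Y\subset Q$ be stable under conjugation. The expected number of
pairs $(x,y)\in X'\times X$ with $x^{-1}y\notin F$ and $\Theta_g(x^{-1}y)\in Y$
is at most
\[
  e^{\eps n}M^2\frac{|Y|}{|Q|}+e^{-n}.
\]
\end{enumerate}
\end{propo}

\begin{proof}
For $H\ge1$, let
\[
  \B'=\Bigl\{x\in\B:\prod_\sigma\frac T{\alpha_{d-1}(x_\sigma)}\le H^m\Bigr\}.
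\]
Lemma~\ref{lem:ball} and Markov's inequality give
$\E|X\setminus X'|=\mu(\B\setminus\B')/V\le M(C/H^2)^m$. Since $M\le C^m$, we
obtain~(a) for some $H$ depending only on $d$, $q$ and~$\eps$.

Fix $g$ and $h\in\Gamma_g$. The average over~$c$ of the number of pairs
$(x,y)\in X'\times X$ with $x^{-1}y=h$ is
\[
  \frac{\mu(\B'\cap\B h^{-1})}V\le\frac{\varphi(h)}V,\qquad\text{where }
  \varphi(h)=\mu(\B\cap\B h^{-1})=\prod_\sigma\varphi_1(h_\sigma).
\]
We sort the elements $h\notin F$ by their minimal polynomial~$P$.

\smallskip\noindent
\emph{Multiplicity one.} For every $g\in[A_0]$, Proposition~\ref{prop:count}
gives
\[
  \sum_{\Theta_{0,g}(h)\in Y}\varphi(h)
  =\int_\B\#\{h\in\Gamma_{0,g}:\Theta_{0,g}(h)\in Y,\ ah\in\B\}\,da
  \le e^{\eta n}\frac{\mu(\B)^2}{V_0}\frac{|Y|}{|Q|}.
\]
This also bounds $\sum_PI_0(P,\varphi)$. By Proposition~\ref{prop:compare}, the
polynomials of multiplicity one contribute at most
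\[
  \frac{d^{\eta n}}{V\Lambda}\,e^{\eta n}\frac{\mu(\B)^2}{V_0}\frac{|Y|}{|Q|}
  =e^{\eps n}M^2\frac{|Y|}{|Q|}.
\]

\smallskip\noindent
\emph{Higher multiplicity.} Let $r_\sigma\ge1$ be the largest modulus of a root
of~$P$ at~$\sigma$. By Lemma~\ref{lem:eigen}, the set $\B'\cap\B h^{-1}$ is empty
unless $\prod_\sigma r_\sigma\le H^m$. For such a~$P$, the product
$\prod_\sigma\B_1(r_\sigma+1)$ lies in
\[
  \Omega=\Bigl\{z\in G:\prod_\sigma(1+\|z_\sigma\|)\le(3H)^m\Bigr\}.
\]
Proposition~\ref{prop:orbital} and the first part of
Proposition~\ref{prop:compare} therefore give
\[
  I_0(P,\varphi)\le C^m\mu(\B)(\log T)^{dm}I_0(P,\one_\Omega).
\]
By Lemma~\ref{lem:packing} we have $\sum_PI_0(P,\one_\Omega)\le C^m$. Using
Proposition~\ref{prop:compare} again, with \eqref{eq:V} and~\eqref{eq:T}, we find
that these polynomials contribute at most
\[
  d^{\eta n}\Lambda^{-1/2}\,C^mM(\log T)^{dm}
  \le\bigl(C\ell^{-\eta/4}(\log\ell)^d\bigr)^m.
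\]
As $C$ does not depend on~$\ell$, this is at most $e^{-n}$ for large~$\ell$.
\end{proof}

\subsection{Parameters of the code}
Let $\PP^*$ and $\E^*$ refer to the experiment in which $g$ is uniform in~$[A]$
and $c$ is uniform in~$\B^{-1}$. The coset $\Gamma_gc$ meets $\B^{-1}$ in exactly
$|X|$ points. So for every nonnegative function $W$ of $(g,\Gamma_gc)$,
\begin{equation}\label{eq:bias}
  \E^*W=\frac{\E(|X|\,W)}M.
\end{equation}
We show that this experiment produces the codes of Theorem~A with probability
tending to~$1$.

\begin{proof}[Proof of Theorem~A]
Put $\nu=2$ in case~(i) and $\nu=1$ in case~(ii). Choose $R'$ with
$R<R'<\GV(\delta)/\nu$, and let $M=q^{d^2sR'}$. By Lemma~\ref{lem:GV} and the
equality $q^s=p^n$, there is $0<\kappa\le1$, independent of~$F$, such that
\[
  M^\nu\,|Y_\delta|/|Q|\le e^{-\kappa n}.
\]
Take $\eps=\kappa/4$, fix $\ell$ as in Proposition~\ref{prop:pairs}, and let
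$n\to\infty$. The radius $T$ stays bounded by~\eqref{eq:T}.

Call $x\in X$ \emph{bad} if there is $y\in X$ with $x^{-1}y\notin F$ and
$\Theta_g(x^{-1}y)\in Y_\delta$. Let $Z$ be the number of bad elements, and let
$\Co'\subset\Co=\Theta_g(X)$ be the image of the other elements. By
Lemma~\ref{lem:centre}, and because $1\in Y_\delta$, the code $\Co'$ has relative
distance at least~$\delta$ and
\begin{equation}\label{eq:size}
  |\Co'|\ge(|X|-Z)/d,\qquad|\Co\setminus\Co'|\le Z.
\end{equation}
By~\eqref{eq:bias} we have $\PP^*(|X|\le M/n)\le1/n$. Moreover
$M/(2dn)\ge q^{d^2sR}$ for large~$n$. It is therefore enough to show that, with
$\PP^*$-probability tending to~$1$, we have $Z=0$ in case~(i) and
$Z\le e^{-\kappa n/2}|X|$ in case~(ii). Proposition~\ref{prop:pairs} gives
\[
  \E Z\le e^{\eps n}M^2\,|Y_\delta|/|Q|+2e^{-n}
  \le3M^{2-\nu}e^{-3\kappa n/4}.
\]

In case~(ii), \eqref{eq:bias} gives $\E^*(Z/|X|)\le3e^{-3\kappa n/4}$, and we
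conclude by Markov's inequality.

In case~(i) we have $\PP(Z>0)\le3e^{-3\kappa n/4}$.
Proposition~\ref{prop:pairs} with $Y=Q$ and Lemma~\ref{lem:centre} give
\[
  \E|X'|^2\le dM+e^{\eps n}M^2+e^{-n}\le(d+2)e^{\kappa n/4}M^2.
\]
By~\eqref{eq:bias} and the Cauchy--Schwarz inequality,
\[
  \PP^*(Z>0)\le\frac{\E|X\setminus X'|}M
  +\frac{\bigl(\E|X'|^2\cdot\PP(Z>0)\bigr)^{1/2}}M
  \le e^{-n}+\sqrt{3(d+2)}\,e^{-\kappa n/4},
\]
which tends to~$0$. When $Z=0$, we have $\Co'=\Co$ by~\eqref{eq:size}. The last
assertion of the theorem follows from $\GV(1/4)\ge1/8$.
\end{proof}

\section{Complement: the maximising translate}\label{sec:max}

In this section $C$ and the implied constants are absolute. The prime $p$ splits
completely in~$F$, and $S$ consists of the $n$ primes above it. The distance is
controlled for all translates at once by the following variant
of~\cite[\S5.1]{MP}.

\begin{lem}\label{lem:dist}
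If $2T<p$, then for every $c\in G$ the map $\Theta$ is injective on
$\Gamma\cap c\B(T)$, and its image has relative distance at least
$1-\log(2T)/\log p$.
\end{lem}

\begin{proof}
Let $x\ne y$ lie in $\Gamma\cap c\B(T)$. The element $\nrd(x-y)\in\Z_F$ is
nonzero. For $\p\in S$, it is divisible by $\p^{d-r}$, where $r$ is the rank of
$x-y$ modulo~$\p$. Its conjugates have modulus at most $(2T)^d$, since
$\det c_\sigma=1$. Taking the norm gives
$p^{N-d_R(\Theta(x),\Theta(y))}\le(2T)^N$.
\end{proof}

\subsection{A prime independent of the degree}

\begin{propo}\label{prop:units}
There is an absolute constant $T_1$ with the following property. Let $d\ge2$ and
let $p\equiv1\bmod4$ be prime. There are totally complex fields~$F$ of
arbitrarily large degree $n=2m$, in which $p$ splits completely, and cyclic
extensions $L/F$ of degree~$d$, such that $L$ contains at least $2^{dm}$ units of
relative norm~$1$ whose conjugates all have modulus in $[1/T_1,T_1]$.
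\end{propo}

\begin{proof}
Choose a prime $\ell\equiv1\bmod d(p-1)$, take $K$ as in Lemma~\ref{lem:tower},
and let $F=K(\sqrt{-1})$. Then $p$ and $\ell$ split completely in~$F$, and
$\rd_F\le2C_0$. For a prime $\fl$ above~$\ell$, the homomorphism
\[
  (\Z_F/\fl\bar\fl)^\times\to\F_\ell^\times,\qquad
  a\mapsto(a/\bar a)^{(\ell-1)/d}\bmod\fl,
\]
has cyclic image of order~$d$. It is trivial on every unit~$u$ of~$F$, because
$u/\bar u$ is a root of unity in $F\subset\Q_p$ and so has order dividing~$p-1$.
Hence the exponent of the ray class group modulo~$\fl\bar\fl$ is divisible
by~$d$. Class field theory gives a cyclic extension $L/F$ of degree~$d$ with
conductor dividing~$\fl\bar\fl$. For large~$n$ we have
$\rd_L\le\rd_F\,\ell^{2/n}\le4C_0$. The class number formula and the bound
\[
  \operatorname{Res}_{z=1}\zeta_L(z)\le
  \Bigl(\frac{e\log\Delta_L}{2(dn-1)}\Bigr)^{dn-1}
\]
of~\cite{Louboutin} then show that the regulator satisfies $\Reg_L\le C^{dm}$.

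Let $t\ge1$, and let $W$ be the intersection of $[-t,t]^{dm}$ with the hyperplane
$\sum a_i=0$. We measure volumes in this hyperplane by forgetting the last
coordinate. The set $W$ contains the vectors $(b_i-b_{i-1})_i$ with
$b_0=b_{dm}=0$ and $|b_i|\le t/2$, so its volume is at least~$t^{dm-1}$. The
vectors $(\log|u_w|)_{w\mid\infty}$, for $u\in\Z_L^\times$, form a lattice of
covolume at most~$\Reg_L$. So some translate of~$W$ contains the vectors of at
least $t^{dm-1}C^{-dm}$ units.

The logarithmic vectors of their relative norms lie in a cube of side $2dt$
in~$\R^m$, which is covered by $(3dt)^m$ unit cubes. A unit cube accounts for at
most $(1+2e)^{2m}\le49^m$ units of~$F$. Indeed, after division by one of them,
all their conjugates have modulus at most~$e$, and two distinct integers of~$F$
differ by at least~$1$ at some infinite place. Consequently, at least
\[
  t^{dm-1}C^{-dm}(147dt)^{-m}
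\]
of our units have the same relative norm. For $m\ge2$ we have $dm-1-m\ge dm/4$,
so this number is at least $2^{dm}$ when $t$ is a large absolute constant. Divide
these units by one of them, and take $T_1=e^{2t}$.
\end{proof}

\begin{proof}[Proof of Theorem~B(i)]
Take $L/F$ as in Proposition~\ref{prop:units}. Choose two primes of~$F$ that are
inert in~$L$ and do not divide~$p$, and let $A$ have invariants $1/d$ and $-1/d$
there and $0$ elsewhere. Then $L$ splits~$A$, so it is a maximal subfield, on
which $\nrd$ is the relative norm. Choose a maximal order containing~$\Z_L$, and
an embedding in which $L$ is diagonal. Let $\B$ be either $\B(T_1)$ or
$\B(T_1)\cap\B(T_1)^{-1}$. Then
\[
  \max_c|\Gamma\cap c\B|\ge|\Gamma\cap\B|\ge2^{dn/2}.
\]
Lemma~\ref{lem:dist} gives the result with $p_0=4T_1^2$.
\end{proof}

\subsection{The exponent $1/2$}

\begin{proof}[Proof of Theorem~B(ii)]
Let $F=K$ be as in Lemma~\ref{lem:tower}, with $\ell\in\{2,3\}\setminus\{p\}$.
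Let $A$ have invariants $1/d$ and $-1/d$ at two primes above~$\ell$ and $0$
elsewhere. Then $G=\SL_d(\R)^n$, and \eqref{eq:covol} gives
$\log\mu(\Gamma\backslash G)=O(d^2n)$. Define $T=e^t$ by $2T=p^{1-\delta}$. If
the constant in the theorem is large enough, the hypothesis $R>0$ implies
$t\ge2$. By Lemma~\ref{lem:dist}, the relative distance is at least~$\delta$.

By the integration formula and the estimate for the volume of
$\mathrm{SO}_d(\R)$ in~\cite[\S4.2]{MP}, each factor of $\B(T)$ has volume
\[
  d^{-d^2/2}e^{O(d^2)}\int\prod_{i<j\le d}\sinh(a_i-a_j)\,da_1\cdots da_{d-1},
\]
where $t\ge a_1>\dots>a_d$ and $\sum a_i=0$. Restrict the integral to the box
\[
  t-\frac id\le a_i\le t-\frac id+\frac1{2d}\qquad(i<d),
\]
which has volume $(2d)^{1-d}$. For $i<j<d$ we have
$\sinh(a_i-a_j)\ge(j-i)/(2d)$. The product of these terms is at least
$(d!/(2d)^d)^d=e^{-O(d^2)}$. For $i<d$ we have $a_i-a_d\ge d(t-1)\ge2$, so
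$\sinh(a_i-a_d)\ge e^{d(t-1)}/4$. Therefore
\[
  \frac1n\log\frac{\mu(\B(T))}{\mu(\Gamma\backslash G)}
  \ge d(d-1)t-\frac{d^2}2\log d-O(d^2).
\]
The quotient on the left is the average of $|\Gamma\cap c\B(T)|$ over~$c$, so it
bounds the maximum from below; this is Lenstra's argument~\cite{Lenstra}.
Dividing by $d^2\log p$ gives the stated rate.
\end{proof}

\end{document}
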